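\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cf}{cf}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\pf}{\noindent\textsc{Proof}. }

\begin{document}
\title[Cogeneration over arbitrary rings]{On the cogeneration of cotorsion pairs over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eklof, Shelah and Trlifaj proved it consistent with ZFC + GCH that, over a Dedekind domain with countable spectrum, no cotorsion pair generated by a non-cotorsion module is cogenerated by a set. We remove all hypotheses on the ring and obtain an exact criterion. It is consistent with ZFC + GCH that, over every ring, a cotorsion pair $(\F,\C)$ generated by a set is cogenerated by a set if and only if $\F$ is closed under direct limits and consists of the direct limits of a set of modules. We also prove in ZFC that some module generates a cotorsion pair which is complete but not cogenerated by a set. This answers questions of Trlifaj and of Cox, Poveda and Trlifaj.
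\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a ring with $1$ and modules are right $R$-modules. A class $\mathcal S$ of modules has the two orthogonal classes
\begin{align*}
{}^\perp\mathcal S&=\{M:\Ext^1_R(M,X)=0\text{ for every }X\in\mathcal S\},\\
\mathcal S^\perp&=\{M:\Ext^1_R(X,M)=0\text{ for every }X\in\mathcal S\}.
\end{align*}
If $\F={}^\perp\C$ and $\C=\F^\perp$, then $\mathfrak C=(\F,\C)$ is a \textit{cotorsion pair}. As in \cite{EST}, we say that $\mathcal S$ \textit{generates} $\mathfrak C$ if $\F={}^\perp\mathcal S$, and \textit{cogenerates} $\mathfrak C$ if $\C=\mathcal S^\perp$. (The two words are interchanged in \cite{GT} and in most recent papers.) A generating set can always be replaced by a single module, its product. Being cogenerated by a set is equivalent to the deconstructibility of $\F$ \cite[7.13]{GT}.

The pair is \textit{complete} if every module $M$ fits in an exact sequence $0\to C\to F\to M\to0$ with $F\in\F$ and $C\in\C$. A module $K$ is \textit{cotorsion} if ${}^\perp K$ contains all flat modules.

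Eklof and Trlifaj \cite{ET1} showed that pairs cogenerated by a set are complete. One would therefore like to know which pairs generated by a set are also cogenerated by one. The same authors found the following sufficient conditions.

\begin{theorem}[\cite{ET2}]\label{old1}
The cotorsion pair generated by a module $K$ is cogenerated by a set in each of these cases:
\begin{enumerate}
\item $K$ is pure-injective;
\item $R$ is a Dedekind domain and $K$ is cotorsion;
\item $R$ is right hereditary and $V=L$.
\end{enumerate}
\end{theorem}

Eklof, Shelah and Trlifaj then proved a partial converse of (2).

\begin{theorem}[{\cite[Theorem 1.3]{EST}}]\label{old2}
There is a model of ZFC + GCH in which, over Dedekind domains with countable spectrum, no cotorsion pair generated by a non-cotorsion module is cogenerated by a set.
\end{theorem}

\v Saroch and Trlifaj \cite[Theorem 2.8]{ST} extended this, over the same rings, to pairs whose left class is defined by projectivity relative to one epimorphism. Both proofs use the structure theory of cotorsion modules and a countable presentation of the quotient field $Q$.

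Countable presentations do not suffice even for Dedekind domains. Suppose the spectrum is uncountable, let $\Pi$ be the product of the residue fields at the maximal ideals, and let $K\subseteq\Pi$ consist of the elements of countable support. Then $K$ is not cotorsion, since $\Pi$ is reduced and $\Pi/K$ is a non-zero $Q$-vector space. But $\Pi$ is pure-injective, and every map from a countably presented module to $\Pi/K$ lifts to $\Pi$. So ${}^\perp K$ contains all countably presented flat modules.

Our main result holds for all rings, and gives a necessary and sufficient condition.

\begin{theorem}\label{main}
The following statement is consistent with ZFC + GCH. For every ring $R$ and every cotorsion pair $\mathfrak C=(\F,\C)$ of $R$-modules which is generated by a set, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\mathfrak C$ is cogenerated by a set;
\item[(b)] $\F$ is closed under direct limits, and there is a set $\mathcal S\subseteq\F$ such that each member of $\F$ is a direct limit of modules from $\mathcal S$.
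\end{enumerate}
In particular, if the generating set contains a non-cotorsion module, then $\mathfrak C$ is not cogenerated by a set.
\end{theorem}

No large cardinals are needed, and the implication from (b) to (a) is a theorem of ZFC.

\begin{corollary}\label{cor}
The following hold in the model of Theorem \ref{main}.
\begin{enumerate}
\item Over an arbitrary Dedekind domain, the pair generated by $K$ is cogenerated by a set if and only if $K$ is cotorsion.
\item Over a right hereditary ring, the pair generated by $K$ is cogenerated by a set if and only if ${}^\perp K$ is closed under direct limits.
\item Over any ring, suppose that $(\F,\C)$ is cogenerated by a set and that $\F=\{M:\Hom_R(M,\pi)\text{ is onto}\}$ for an epimorphism $\pi:X\to Y$. Then $\F$ is closed under direct limits, and so contains all flat modules.
\end{enumerate}
\end{corollary}

\pf For (1), use Theorem \ref{old1}(2). In (2), ${}^\perp K$ is closed under submodules, so the second half of (b) is automatic. In (3), completeness gives an exact sequence $0\to K\to F\to Y\to0$ with $K\in\C$ and $F\in\F$. The map $F\to Y$ factors through $\pi$, so ${}^\perp K\subseteq\F$. Hence $\F={}^\perp K$, and Theorem \ref{main} applies. \qed

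\medskip

Cox, Poveda and Trlifaj \cite[Question 17]{CPT} asked whether it is consistent that a class ${}^\perp\mathcal B$ of abelian groups is precovering without being deconstructible. The modules built for Theorem \ref{main} give a positive answer.

\begin{theorem}\label{nonperfect}
In the model of Theorem \ref{main}, every ring which is not right perfect has a complete cotorsion pair that is not cogenerated by a set.
\end{theorem}

By Theorem \ref{old1}(3), the statement in Theorem \ref{main} is not provable in ZFC. Trlifaj asked whether ZFC proves that there is any cotorsion pair at all which is not cogenerated by a set \cite[Question 5.1]{Cox}. Cox showed there, assuming the consistency of Vop\v enka's Principle, that it does not prove this for hereditary rings. Question 18 of \cite{CPT} asks for more: a ZFC example whose left class is precovering. We answer both questions. Recall that $\kappa$ is \textit{$\omega_1$-strongly compact} if every $\kappa$-complete proper filter extends to a countably complete ultrafilter.

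\begin{theorem}\label{zfc}
It is provable in ZFC that there are a ring $R$ and a module $K$ such that the cotorsion pair generated by $K$ is complete but not cogenerated by a set. More precisely:
\begin{enumerate}
\item if there is no $\omega_1$-strongly compact cardinal, there is an example in which $R$ is a finite-dimensional algebra, $K$ is countable, and ${}^\perp K$ is closed under direct limits;
\item if there is such a cardinal, there is an example in which $K$ is not cotorsion.
\end{enumerate}
\end{theorem}

Part (1) applies in our model for Theorem \ref{main}, so the second half of condition (b) cannot be omitted there.

Eklof and Shelah \cite{ES2} proved it consistent that the pair of classes of abelian groups generated by $\ZZ$ is not even complete. We do not know whether this can hold for all non-cotorsion groups in place of $\ZZ$.

Section 2 contains the algebra needed for Theorems \ref{main} and \ref{nonperfect}. In Section 3 we derive them from a uniformization principle, whose consistency is proved in Section 4. Section 5 is devoted to Theorem \ref{zfc}.

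\section{Results in ZFC}

A chain of submodules is \textit{continuous} if its term at each limit ordinal is the union of the earlier terms. A module is \textit{filtered} by $\mathcal S$ if it is the union of a continuous chain which starts at $0$ and has successive quotients isomorphic to members of $\mathcal S$. By Eklof's Lemma \cite[6.2]{GT}, a module filtered by ${}^\perp K$ belongs to ${}^\perp K$. For $\lambda$ regular and uncountable, a \textit{$\lambda$-filtration} of $M$ is a continuous chain $(M_\alpha:\alpha<\lambda)$ of submodules of cardinality $<\lambda$ with union $M$. Any two $\lambda$-filtrations of $M$ agree on a club.

The first result we quote combines the Kaplansky Theorem for cotorsion pairs with the Hill Lemma \cite[7.13 and 7.10]{GT}.

\begin{theorem}\label{hill}
If $(\F,\C)$ is cogenerated by a set, there is an infinite cardinal $\chi\ge|R|$ with the following property. Every $M\in\F$ has a family $\mathcal H$ of submodules, closed under arbitrary sums, such that $X\in\F$ and $M/X\in\F$ for all $X\in\mathcal H$, and each element of $M$ lies in a member of $\mathcal H$ of cardinality $\le\chi$. \qed
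\end{theorem}

\begin{corollary}\label{club}
In this situation, let $\lambda>\chi$ be regular and let $(M_\alpha)$ be a $\lambda$-filtration of $M\in\F$. Then $M/M_\alpha\in\F$ for all $\alpha$ in a club.
\end{corollary}

\pf Sums of small members of $\mathcal H$ give a second $\lambda$-filtration. \qed

\medskip

We also need the weak diamond. If $\kappa$ is infinite and $\lambda$ is least with $2^\lambda>2^\kappa$, then $\lambda$ is regular and the weak diamond holds at $\lambda$ (\cite{DS}; see \cite[Appendix, \S1]{Sh2}). So \cite[Lemma 2.9]{ST}, which extends \cite[XII.1.10]{EM}, gives the following.

\begin{theorem}\label{wd}
Let $\kappa\ge|R|+|K|$ be infinite, and let $\lambda$ be least with $2^\lambda>2^\kappa$. Suppose $M$ has a $\lambda$-filtration such that $M_\alpha\in{}^\perp K$ and $M_{\alpha+1}/M_\alpha\notin{}^\perp K$ for all $\alpha<\lambda$. Then $M\notin{}^\perp K$. \qed
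\end{theorem}

\begin{lemma}\label{converse}
If $\F={}^\perp K$ satisfies condition (b) of Theorem \ref{main}, then $(\F,\F^\perp)$ is cogenerated by a set.
\end{lemma}

\pf Let $\kappa$ be an infinite bound for the cardinalities of $R$, $K$ and the members of $\mathcal S$. Take $\lambda$ as in Theorem \ref{wd}, and let $\F'$ be the class of members of $\F$ of cardinality $<\lambda$.

Let $M\in\F$, say $M=\varinjlim_{i\in I}X_i$ with $X_i\in\mathcal S$, and let $Z\subseteq M$ have cardinality $<\lambda$. Closing off in $\omega$ steps, we find a directed $J\subseteq I$ of cardinality $\le|Z|+\kappa$ with two properties: the images of the $X_j$, $j\in J$, cover $Z$; and every element of such an $X_j$ that vanishes in $M$ already vanishes in some $X_{j'}$ with $j'\in J$. Then $\varinjlim_JX_j$ embeds in $M$. So $Z$ lies in a submodule belonging to $\F'$.

If $M\ne0$, there is a non-zero submodule $M'\in\F'$ such that $M''/M'\in\F$ whenever $M'\subseteq M''\subseteq M$ and $M''\in\F'$. Otherwise we could build inside $M$ a chain as in Theorem \ref{wd}, using closure under direct limits at the limit steps. Its union would belong to $\F$, a contradiction. Now $M/M'$ is the directed union of the modules $M''/M'$, so $M/M'\in\F$.

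Apply the same argument to $M/M'$ and continue transfinitely. At a limit step the remaining quotient of $M$ is the direct limit of the earlier quotients, so it is in $\F$. Thus $M$ is filtered by $\F'$, and $\F^\perp=(\F')^\perp$ by Eklof's Lemma. \qed

\medskip

For the other implication we start from a failure of closure under direct limits.

\begin{lemma}\label{chain}
Suppose $\F={}^\perp K$ is not closed under direct limits. Then there are an infinite regular cardinal $\sigma$, a module $P$, and a continuous chain $(C_j:j<\sigma)$ of submodules of $P$, such that $C_0=0$ and $P/C_j\in\F$ for all $j<\sigma$, but $P/\bigcup_jC_j\notin\F$.
\end{lemma}

\pf Closure under limits of well-ordered direct systems implies closure under all direct limits \cite[1.6, 1.7]{AR}. So there is a well-ordered system $(A_i:i<\sigma)$ in $\F$ whose limit is not in $\F$. Choose one of least length. Passing to a cofinal subsystem shows that $\sigma$ is an infinite regular cardinal.

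Put $P=\bigoplus_{i<\sigma}A_i$. For $j\le\sigma$, let $C_j$ be the kernel of the canonical map $\bigoplus_{i<j}A_i\to\varinjlim_{i<j}A_i$. It is generated by the differences between an element of $A_i$ and its image in $A_{i'}$, for $i<i'<j$. Hence the chain is continuous. Finally,
\[
P/C_j\cong\Big(\varinjlim_{i<j}A_i\Big)\oplus\bigoplus_{j\le i<\sigma}A_i .
\]
By the choice of the system, this is in $\F$ exactly when $j<\sigma$. \qed

\medskip

Let $\sigma<\lambda$ be infinite regular cardinals, and let $S\subseteq\lambda$ be a set of ordinals of cofinality $\sigma$. A \textit{ladder system} $\bar\eta$ on $S$ assigns to each $\delta\in S$ a strictly increasing cofinal map $\eta_\delta:\sigma\to\delta$. It has \textit{$\kappa$-uniformization} if, for every colouring $(c_\delta:\delta\in S)$ with $c_\delta:\sigma\to\kappa$, there is $f:\lambda\to\kappa$ such that for each $\delta\in S$,
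\[
f(\eta_\delta(j))=c_\delta(j)\quad\text{for all sufficiently large }j<\sigma .
\]
The sequences $\eta_\delta\res j$, for $\delta\in S$ and $j<\sigma$, will be called \textit{nodes}.

\begin{definition}\label{H}
Let $(C_j:j<\sigma)$ be a continuous chain of submodules of $P$ with $C_0=0$. Put $C=\bigcup_jC_j$ and $N=P/C$. Given $\bar\eta$, let $H$ be the quotient of $P^{(S)}$ obtained by identifying the $\delta$th and $\varepsilon$th copies of $C_j$ whenever $\eta_\delta\res j=\eta_\varepsilon\res j$. Let $\iota_\delta:P\to H$ be the canonical maps.
\end{definition}

Thus a homomorphism $H\to E$ amounts to a family of homomorphisms $g_\delta:P\to E$ such that $g_\delta\res C_j$ depends only on the node $\eta_\delta\res j$.

This construction combines the ladder modules of \cite{ES1,EST} with the tree modules of \cite{SlT,Sa}. The Hill Lemma was used to refute deconstructibility in a similar way in \cite{HT}, for flat Mittag-Leffler modules.

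\begin{lemma}\label{summand}
Suppose that $\lambda=\tau^+$, $\tau^{<\sigma}=\tau$, $|P|\le\tau$, and $S$ is stationary. Then $H$ has a $\lambda$-filtration such that $N$ is isomorphic to a direct summand of $H/H_\delta$ for stationarily many $\delta$.
\end{lemma}

\pf Put $H_\alpha=\sum_{\varepsilon\in S\cap\alpha}\iota_\varepsilon(P)$. For each $\alpha<\lambda$, at most $\tau$ nodes have range contained in $\alpha$. So there is $\beta(\alpha)<\lambda$ such that each of them is an initial segment of some $\eta_\varepsilon$ with $\varepsilon<\beta(\alpha)$.

Stationarily many $\delta\in S$ are closed under $\beta$. For such a $\delta$ we have $\iota_\delta(C_j)\subseteq H_\delta$ for all $j<\sigma$, so $\iota_\delta$ induces a map $N\to H/H_\delta$. A left inverse is induced by the map $H\to N$ which is the projection on the $\delta$th copy of $P$ and zero on all the other copies. \qed

\medskip

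The next lemma is the main step. The $C_j$ need not be direct summands of $P$, so corrections made along a ladder might accumulate to a map $C\to K$ which does not extend to $P$. We prevent this by always making the least possible correction in a fixed well-ordering. The same device appears in the prediction strategy of Hardin and Taylor \cite{HaT}.

\begin{lemma}\label{vanish}
Suppose that $P/C_j\in{}^\perp K$ for all $j<\sigma$, and that $\bar\eta$ has $\kappa$-uniformization for some $\kappa\ge|\Hom_R(P,K)|$. Then $H\in{}^\perp K$.
\end{lemma}

\pf Let $0\to K\to E\xrightarrow{\pi}H\to0$ be exact, with $K\subseteq E$. Since $P=P/C_0\in{}^\perp K$, we can choose $g_\delta:P\to E$ with $\pi g_\delta=\iota_\delta$, for each $\delta\in S$.

For a node $t=\eta_\delta\res j$, let $L_t$ be the set of homomorphisms $h:C_j\to E$ with $\pi h=\iota_\delta\res C_j$. This set depends only on $t$, and it is a coset of $\Hom_R(C_j,K)$. Every map $C_j\to K$ extends to $P$, because $P/C_j\in{}^\perp K$. In particular, we can fix surjections $e_t:\kappa\to L_t$.

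Choose $c_\delta(j)<\kappa$ with $e_{\eta_\delta\res(j+1)}(c_\delta(j))=g_\delta\res C_{j+1}$, and let $f$ uniformize this colouring. For a node $t$ of length $j+1$ put $k_t=e_t(f(t(j)))\in L_t$. Then each $\delta\in S$ has a threshold $j_\delta<\sigma$ such that
\begin{equation}\label{guess}
k_{\eta_\delta\res(j+1)}=g_\delta\res C_{j+1}\qquad(j_\delta\le j<\sigma).
\end{equation}

Well-order $\Hom_R(P,K)$. By recursion on the length of $t$ we define $h_t\in L_t$, extending $h_s$ for every initial segment $s$ of $t$. Start with $h_\emptyset=0$, and take unions at limit lengths. If $t$ has length $j+1$, then $h_{t\res j}-k_t\res C_j$ maps $C_j$ into $K$. Let $v_t$ be its least extension in $\Hom_R(P,K)$, and set
\[
h_t=k_t+v_t\res C_{j+1}.
\]

Fix $\delta\in S$, and let $w_\delta\in\Hom_R(P,K)$ be the least extension of $h_{\eta_\delta\res j_\delta}-g_\delta\res C_{j_\delta}$. We claim that
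\begin{equation}\label{stable}
h_{\eta_\delta\res j}=(g_\delta+w_\delta)\res C_j\qquad(j<\sigma).
\end{equation}
This holds for $j=j_\delta$, and hence for all smaller $j$. It is preserved at limits. Suppose it holds for some $j\ge j_\delta$, and let $t=\eta_\delta\res(j+1)$. By (\ref{guess}), $v_t$ is the least extension of $w_\delta\res C_j$. But $w_\delta$ is one such extension, and it is least even among the extensions of $w_\delta\res C_{j_\delta}$. Hence $v_t=w_\delta$, which gives (\ref{stable}) for $j+1$.

By (\ref{stable}), the maps $g_\delta+w_\delta$ define a homomorphism $H\to E$. It is a right inverse of $\pi$. \qed

\section{Proofs of Theorems \ref{main} and \ref{nonperfect}}

In this section we assume GCH together with the following principle.

\begin{quote}
\textbf{(UP$^*$)} For each singular cardinal $\tau$, some stationary set $S\subseteq\tau^+$ of ordinals of cofinality $\cf\tau$ carries a ladder system which has $\kappa$-uniformization for all non-zero $\kappa<\tau$.
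\end{quote}

\noindent Its restriction to $\cf\tau=\omega$ is the principle UP$^+$ of \cite{EST}. Note that GCH gives $\tau^{<\cf\tau}=\tau$, as required in Lemma \ref{summand}.

\medskip

\noindent\textsc{Proof of Theorem \ref{main}}. Write $\F={}^\perp K$. By Lemma \ref{converse}, (b) implies (a).

Assume (a), and let $\chi$ be as in Theorem \ref{hill}. Each member of $\F$ is a directed union of submodules of cardinality $\le\chi$ which belong to $\F$. This gives the second half of (b).

Suppose $\F$ is not closed under direct limits. Take $\sigma$, $P$ and $(C_j)$ from Lemma \ref{chain}, so that $N=P/\bigcup_jC_j\notin\F$. Choose a singular cardinal $\tau$ of cofinality $\sigma$ which exceeds $\chi$, $|P|$ and $|\Hom_R(P,K)|$. Form $H$ from the ladder system on $\tau^+$ given by UP$^*$. By Lemma \ref{vanish}, $H\in\F$. By Lemma \ref{summand} and Corollary \ref{club}, there is $\delta$ such that $H/H_\delta$ belongs to $\F$ and has $N$ as a direct summand. Then $N\in\F$, a contradiction. This proves (b).

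Flat modules are direct limits of free modules, so (b) implies that every member of $\C$ is cotorsion. This gives the last assertion of the theorem. \qed

\medskip

\noindent\textsc{Proof of Theorem \ref{nonperfect}}. By Bass' theorem on perfect rings, some direct system $R\to R\to\cdots$ has a non-projective limit $N$. Form $P=R^{(\omega)}$ and $(C_j:j<\omega)$ from it as in the proof of Lemma \ref{chain}, and let $C=\bigcup_jC_j$. Each $P/C_j$ is free, and $\Ext^1_R(N,C)\ne0$.

Let $\tau$ range over the singular cardinals of cofinality $\omega$ above $|R|$. For each $\tau$, let $H^\tau$ be the module of Definition \ref{H} for the ladder system on $\tau^+$ supplied by our model. Let $(\F,\C)$ be the pair cogenerated by the class of all the $H^\tau$. By Lemma \ref{vanish} and GCH,
\begin{equation}\label{small}
\Ext^1_R(H^\tau,X)=0\quad\text{whenever }|X|<\tau .
\end{equation}
In particular $C\in\C$, so $N\notin\F$. Lemma \ref{summand} and Corollary \ref{club}, applied with $\tau$ large, show that the pair is not cogenerated by a set.

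Now let $M=F/X$ with $F$ free, and let $\theta\ge|X|+|R|$ be infinite. The module $B=\bigoplus_{\tau\le\theta}H^\tau$ has cardinality $\le\theta^+$. By \cite[Theorem 2]{ET1}, $X$ embeds in a module $X'\in B^\perp$ of cardinality $\le2^{\theta^+}=\theta^{++}$ such that $X'/X$ is filtered by copies of $B$. Every singular $\tau>\theta$ exceeds $\theta^{++}$, so $X'\in\C$ by (\ref{small}). The pushout $F'$ of $X\to F$ and $X\to X'$ satisfies $F'/F\cong X'/X$. Hence $F'\in\F$, and $0\to X'\to F'\to M\to0$ is the required sequence. \qed

\section{The consistency of UP$^*$}

Uniformization at successors of singular cardinals, and the method of trees of conditions used below, are due to Shelah; see \cite{Sh1,Sh3,ES1,ES2}. We claim no novelty for this section. A proof is included because we need every cofinality and every $\kappa<\tau$ in one model.

\begin{theorem}\label{con}
If ZFC is consistent, then so is ZFC + GCH + UP$^*$ + ``there are no inaccessible cardinals''.
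\end{theorem}

Assume GCH. We first treat one singular cardinal $\tau$. Put $\sigma=\cf\tau$ and $\lambda=\tau^+$. We define an iteration $(\PP_\xi,\dot\QQ_\xi:\xi<\lambda^+)$ with supports of size $\le\tau$, and let $\PP=\PP_{\lambda^+}$. As usual, a condition $p$ must satisfy $p\res\xi\Vdash p(\xi)\in\dot\QQ_\xi$, and $q\le p$ means that $q$ is stronger.

A member of $\QQ_0$ is a triple $(\gamma,s,\bar\eta)$, where $\gamma<\lambda$, $s\subseteq\gamma+1$ is a set of ordinals of cofinality $\sigma$, every limit ordinal $\le\gamma$ has a club disjoint from $s$, and $\bar\eta$ is a ladder system on $s$. The order is end extension. This forcing adds a set $S\subseteq\lambda$ with a ladder system.

For $\xi>0$, bookkeeping supplies a non-zero cardinal $\kappa_\xi<\tau$ and a $\PP_\xi$-name for a colouring $c^\xi_\delta:\sigma\to\kappa_\xi$ ($\delta\in S$). The members of $\QQ_\xi$ are the functions $f:\gamma\to\kappa_\xi$, with $\gamma<\lambda$, such that for every $\delta\in S\cap(\gamma+1)$ we have $f(\eta_\delta(j))=c^\xi_\delta(j)$ for all large $j$. They are ordered by extension.

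Provided that $\PP_\xi$ adds no new $\tau$-sequences, it forces:
\begin{quote}
(E) Each $f\in\QQ_\xi$ has an extension in $\QQ_\xi$ with any prescribed larger domain $\gamma<\lambda$.
\end{quote}
This is proved by induction on $\gamma$. At a successor step the new value is arbitrary. If $\gamma$ is a limit, let $(\beta_i)$ enumerate a club in $\gamma$ which misses $S$ and lies above the domain of $f$. Extend $f$ to the $\beta_i$ in turn, taking unions at limits. If $\gamma\in S$, then on passing from $\beta_i$ to $\beta_{i+1}$ also reset the value at each $\eta_\gamma(j)\in[\beta_i,\beta_{i+1})$ to $c^\xi_\gamma(j)$. Such a step changes fewer than $\sigma$ values, so the function remains in $\QQ_\xi$.

Call a condition $p$ \textit{flat of height} $\gamma>0$ if $p(0)=(\gamma,s,\bar\eta)$ with $\gamma\notin s$, and each other non-trivial coordinate of $p$ is the canonical name of a function with domain $\gamma$.

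Consider a decreasing sequence of flat conditions, of limit length $<\lambda$, whose heights are strictly increasing and continuous with supremum $\gamma$. Take the union in each coordinate, and give the first coordinate the top $\gamma$, leaving $\gamma$ out of $s$. The heights form a club in $\gamma$ missing $s$, and there is no ladder at $\gamma$ to uniformize. So the result is a flat lower bound, which we call the \textit{union} of the sequence.

Let $T$ be a non-empty set of at most $\tau$ functions with domain $\lambda^+$, all having the same value at $0$. A \textit{$T$-system} in $\PP_\xi$ is a family $(p_t:t\in T)$ of conditions such that, for each $\zeta<\xi$, $p_t(\zeta)$ depends only on $t\res(\zeta+1)$. It is \textit{flat} if all its members are flat; they then have a common height. Systems are extended, and their unions are formed, term by term.

\begin{lemma}\label{flat}
Let $1\le\xi\le\lambda^+$, and let $(p_t)$ be a $T$-system in $\PP_\xi$. For each $t$, let $\mathcal D_t$ be a family of at most $\tau$ dense open subsets of $\PP_\xi$. Then $(p_t)$ extends to a flat $T$-system $(q_t)$, of arbitrarily large height below $\lambda$, such that $q_t$ lies in every member of $\mathcal D_t$. In particular, $\PP_\xi$ adds no new $\tau$-sequences of ground model elements.
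\end{lemma}

\pf We use induction on $\xi$. For a given $\xi$ it is enough to treat the case in which all the $\mathcal D_t$ are empty. Indeed, granting that case, start with a flat extension and deal with the pairs $(t_*,D)$, $D\in\mathcal D_{t_*}$, one at a time, taking unions at limits. To deal with $(t_*,D)$, extend the current $p_{t_*}$ to some $q\in D$. For each $t$, let $\zeta_t\le\xi$ be largest with $t\res\zeta_t=t_*\res\zeta_t$, and replace $p_t\res\zeta_t$ by $q\res\zeta_t$. The result is a stronger $T$-system. Extend it to a flat one of greater height.

So assume the $\mathcal D_t$ are empty. The case $\xi=1$ is clear.

Let $\xi=\zeta+1>1$, and put $\dot f^0_t=p_t(\zeta)$. Using the inductive hypothesis, we choose decreasing flat systems $(r^n_t)$ in $\PP_\zeta$ below $(p_t\res\zeta)$, of heights $\gamma_n$ ($n<\omega$), with $\gamma_0$ as large as desired. We require that $r^n_t$ decides $\dot f^n_t$, say as $f^n_t$. Then we pick $\beta_n<\lambda$ above $\gamma_n$ and above the domains of all the $f^n_t$. By (E) there is a name $\dot f^{n+1}_t$, depending only on $t\res\xi$, for an extension of $\dot f^n_t$ in $\QQ_\zeta$ whose domain includes $\beta_n$. At the next step we take $\gamma_{n+1}>\beta_n$. Let $q_t$ be the union of the $r^n_t$, followed by $\bigcup_nf^n_t$. The latter function depends only on $t\res\xi$, and its domain is $\sup_n\gamma_n$, which $q_t(0)$ keeps out of $S$. So $(q_t)$ is a flat $T$-system.

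Let $\xi$ be a limit. If $\cf\xi\ge\lambda$, the whole system lies in an earlier $\PP_\zeta$. Otherwise take an increasing continuous sequence $(\xi_i:i<\cf\xi)$ of non-zero ordinals cofinal in $\xi$. Build decreasing flat systems $(r^i_t)$ in $\PP_{\xi_i}$, of increasing heights, with $r^i_t\le p_t\res\xi_i$. At a successor step, apply the inductive hypothesis to the system whose terms are $r^i_t$ followed by $p_t\res[\xi_i,\xi_{i+1})$. At limit steps, and at the end, take unions. \qed

\medskip

Thus the flat conditions are dense, and taking unions shows that $\PP$ is $(\tau+1)$-strategically closed. Two flat conditions which agree on their common support are compatible. Since $\lambda^\tau=\lambda$, the $\Delta$-system lemma gives the $\lambda^+$-chain condition. There are $\lambda^+$ flat conditions, so $\PP$ preserves cofinalities and GCH, and the bookkeeping can be arranged to list all colourings of the final model with fewer than $\tau$ colours. By (E), each of them is uniformized.

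\begin{lemma}\label{stat}
$\PP$ forces that $S$ is stationary.
\end{lemma}

\pf Let $p$ force that $\dot E$ is a club in $\lambda$. Fix an increasing sequence $(\tau_i:i<\sigma)$ of infinite cardinals cofinal in $\tau$.

For $i<\sigma$ we shall choose increasing sets $u_i\subseteq\lambda^+\setminus\{0\}$ such that $|u_i|<\tau$ and $\kappa_\xi\le\tau_i$ for $\xi\in u_i$. Let $T_i$ consist of all $t$ with domain $\lambda^+$ such that $t(0)=\emptyset$ and, for $\xi>0$, $t(\xi)$ is a function from $\{j<i:\xi\in u_j\}$ to $\kappa_\xi$. Since $i<\cf\tau$, GCH gives $|T_i|<\tau$. For $j\le i$, let $t^{[j]}\in T_j$ be obtained by restricting each $t(\xi)$ to $j$.

Along with the $u_i$ we construct flat $T_i$-systems $(p^i_t)$ in $\PP$, with strictly increasing continuous heights $\gamma_i$, such that:
\begin{enumerate}
\item[(i)] $p^i_t\le p^j_{t^{[j]}}\le p$ for $j\le i$;
\item[(ii)] $p^{i+1}_t(\xi)(\gamma_i)=t(\xi)(i)$ for $\xi\in u_i$;
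\item[(iii)] $p^{i+1}_t$ forces that $\dot E$ meets the interval $(\gamma_i,\gamma_{i+1})$.
\end{enumerate}
Begin with a flat extension of $p$, and take unions at limits. Given $(p^i_t)$, list the union of the supports of its members in order type $\le\tau$. Let $u_i$ consist of those $\xi>0$ with $\kappa_\xi\le\tau_i$ which occur among the first $\tau_i$ entries of a list made at some stage $j\le i$.

For $t\in T_{i+1}$, strengthen $p^i_{t^{[i]}}$ at each coordinate $\xi\in u_i$ so that this coordinate takes the value $t(\xi)(i)$ at $\gamma_i$. This is possible by (E), and the new name can be chosen to depend only on $t\res(\xi+1)$. We obtain a $T_{i+1}$-system. Apply Lemma \ref{flat} so that each member decides the first point of $\dot E$ above $\gamma_i$. Apply it again to raise the height above all these points. This gives $(p^{i+1}_t)$.

Let $\delta=\sup_i\gamma_i$ and $u=\bigcup_iu_i$. Then $|u|\le\tau$, and $u\cup\{0\}$ contains the support of every $p^i_t$. We define a condition $q$ with support $u\cup\{0\}$. Let $q(0)$ extend all the $p^i_t(0)$, have top $\delta$, and put $\delta$ into $S$ with the ladder $\eta_\delta(i)=\gamma_i$. This is allowed, since the $\gamma_i$ form a club in $\delta$ which misses $S$.

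In an extension by $\PP_\xi$ below $q(0)$, say that $t\in T_i$ is \textit{correct at} $\zeta\le\xi$ if $\zeta=0$ or $t(\zeta)\subseteq c^\zeta_\delta$. No new $\tau$-sequences have been added, so for each $i$ some $t\in T_i$ is correct at every $\zeta\le\xi$. This requirement determines $t\res(\xi+1)$, and hence it determines the function $f_i=p^i_t(\xi)$. By (i), the $f_i$ increase with $i$. For $\xi\in u$, let $q(\xi)$ be a name for $\bigcup_if_i$.

We show by induction on $1\le\xi\le\lambda^+$ that $q\res\xi$ is a condition and that
\begin{quote}
($*$) if $r\le q\res\xi$ in $\PP_\xi$ forces that $t\in T_i$ is correct at every $\zeta<\xi$, then $r\le p^i_t\res\xi$.
\end{quote}
This is clear for $\xi=1$. Correctness at $\zeta$ depends only on the $\PP_\zeta$-generic filter, so if $r$ forces it, then so does $r\res\zeta$. The limit steps follow.

Assume the assertion for $\xi$. If $\xi\notin u$, then $q$ and all the $p^i_t$ are trivial at $\xi$, and there is nothing to prove. Let $\xi\in u$. By ($*$), $q\res\xi$ forces that the conditions $p^i_t\res\xi$, for the $t$ used to define the $f_i$, are in the generic filter. So it forces $f_i\in\QQ_\xi$ for all $i$. For all large $i$ we have $\xi\in u_i$. Then $f_{i+1}$ has domain $\gamma_{i+1}$, and $f_{i+1}(\eta_\delta(i))=c^\xi_\delta(i)$ by (ii). Hence $\bigcup_if_i$ is forced to be a member of $\QQ_\xi$ with domain $\delta$. Statement ($*$) for $\xi+1$ now follows from the definition of $q(\xi)$.

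Take $\xi=\lambda^+$ in ($*$). With $i=0$ we get $q\le p$. Since $\PP$ adds no new $\tau$-sequences, $q$ also forces that for each $i$ some $p^i_t$ is in the generic filter. By (iii), $q$ forces $\delta\in S\cap\dot E$. \qed

\medskip

\noindent\textsc{Proof of Theorem \ref{con}}. Start with a model of GCH without inaccessible cardinals. Iterate the above forcings over all singular $\tau$ with Easton support; see \cite{Cu} for the standard facts about such iterations.

For a regular cardinal $\rho$, factor the iteration into the stages $\tau<\rho$ and the stages $\tau>\rho$. The second factor is $(\rho+1)$-strategically closed. The first has a dense subset of size $\le\rho$, unless $\rho=\tau^+$ with $\tau$ singular; in that case it is a forcing with a dense subset of size $\le\rho$, followed by the forcing for $\tau$. So the first factor always has the $\rho^+$-chain condition and a dense subset of size $\le\rho^+$.

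It follows that ZFC and all cofinalities are preserved, and that $2^\rho=\rho^+$ for regular $\rho$. For singular $\mu$, the factorization at $\cf\mu$ gives $2^\mu=\mu^{\cf\mu}=\mu^+$. The stages after $\tau$ add no subsets of $\tau^+$, so the instance of UP$^*$ obtained at stage $\tau$ holds in the final model. \qed

\section{Proof of Theorem \ref{zfc}}

We work in ZFC and treat the two cases of the theorem separately.

\medskip

\noindent\textbf{Case (1): there is no $\omega_1$-strongly compact cardinal.} Under this hypothesis, reduced powers are known to give torsion classes which are not generated by a set \cite{EA,BM,CPT}. We place such a class inside a class ${}^\perp K$ by passing to a category of morphisms. (Morphism categories and a theorem of \L o\'s type are combined for another purpose in \cite{Z}.)

Let $\Lambda$ be the Kronecker algebra over a countable field $k$. It is finite-dimensional and hereditary, and its modules are the pairs of linear maps $V\rightrightarrows V'$. Put $D=k[x]$. Sending a $D$-module $G$ to $\widetilde G=(1,x:G\rightrightarrows G)$ defines a fully faithful functor. Let
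\[
Y=\Lambda\oplus\widetilde D,\qquad\mathcal T=\{X:\Hom_\Lambda(X,Y)=0\}.
\]
Then $\mathcal T$ is a torsion class of $\Lambda$-modules.

Let $R$ be the ring of triangular $2\times2$ matrices over $\Lambda$. Its modules are the $\Lambda$-homomorphisms $M=(d:M_1\to M_0)$. For a $\Lambda$-module $Z$ write $Z_*=(0\to Z)$, so that $\Hom_R(M,Z_*)=\Hom_\Lambda(\coker d,Z)$. In a projective $R$-module, $d$ is injective with projective cokernel. Taking cokernels in a projective resolution of $M$ therefore gives a complex of projective $\Lambda$-modules with $H_0=\coker d$ and $H_1=\ker d$. The universal coefficient theorem yields an exact sequence
\begin{equation}\label{uct}
0\to\Ext^1_\Lambda(\coker d,Z)\to\Ext^1_R(M,Z_*)\to\Hom_\Lambda(\ker d,Z)\to0 .
\end{equation}

Let $(\F,\C)$ be generated by $K=Y_*$. If $\Ext^1_\Lambda(X,\Lambda)=0$, then $\Ext^1_\Lambda(X,-)$ vanishes on the simple modules, because $\Lambda$ is hereditary. The kernel of the projective cover of $X$ then has no simple quotient, so $X$ is projective. Hence (\ref{uct}) gives
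\[
\F=\{M:\coker d\text{ is projective and }\ker d\in\mathcal T\}.
\]
Since $\Lambda$ is perfect, this class is closed under direct limits.

To prove completeness, let $M$ be any $R$-module. Let $T$ be the largest submodule of $\ker d$ belonging to $\mathcal T$, and let $F\to M_0$ be an epimorphism with $F$ free. The module $A=(M_1\to M_1/T\oplus F)$, with structure map $m\mapsto(m+T,0)$, belongs to $\F$. It maps onto $M$ in the evident way. The kernel is $Z_*$, where $Z$ fits in an exact sequence $0\to(\ker d)/T\to Z\to F$. Members of $\mathcal T$ have no non-zero maps to $(\ker d)/T$ or to $F$, and hence none to $Z$. So $Z_*\in\C$ by (\ref{uct}).

Suppose the pair is cogenerated by a set, and let $\chi$ be as in Theorem \ref{hill}. Choose a $\chi^+$-complete proper filter $\mathcal E$, on a set $I$, which lies in no countably complete ultrafilter. Let $G=D^I/\mathcal E$ be the reduced power; it is non-zero.

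The ring $D$ is countable and slender. By the \L o\'s--Eda theorem \cite[Chap.~III]{EM}, every $D$-homomorphism $D^I\to D$ is a finite linear combination of the limit maps along distinct countably complete ultrafilters. Each of these ultrafilters has a member which belongs to none of the others and whose complement is in $\mathcal E$. If the homomorphism factors through $G$, evaluating it at the characteristic functions of these sets shows that all the coefficients vanish. Thus $\Hom_\Lambda(\widetilde G,\widetilde D)=0$.

Also $\Hom_\Lambda(\widetilde G,\Lambda)=0$. Otherwise $\widetilde G$ would have a non-zero projective direct summand; but the first structure map is bijective on every summand of $\widetilde G$, and on no non-zero projective module. So $(\widetilde G\to0)\in\F$. By Theorem \ref{hill}, $\widetilde G$ has a non-zero submodule $X\in\mathcal T$ of cardinality $\le\chi$.

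Take a $D$-submodule $G'\subseteq G$ of cardinality $\le\chi$ with $X\subseteq\widetilde{G'}$. Choose a representative $\bar g\in D^I$ for each $g\in G'$. By $\chi^+$-completeness, the map $g\mapsto\bar g(i)$ is $D$-linear for all $i$ in some member of $\mathcal E$. These maps separate the points of $G'$. Hence $\Hom_\Lambda(X,\widetilde D)\ne0$, which contradicts $X\in\mathcal T$.

\medskip

\noindent\textbf{Case (2): some cardinal $\kappa$ is $\omega_1$-strongly compact.} The property passes to larger cardinals, so we may take $\kappa$ regular and uncountable. Let $W$ be the direct sum of a representative set of the abelian groups of cardinality $<\kappa$, and let $R=\End_\ZZ(W)$. For an abelian group $G$, let $\widehat G$ be the right $R$-module $\Hom_\ZZ(W,G)$. Let $(\F,\C)$ be generated by $K=\widehat\ZZ$.

The functor $G\mapsto\widehat G$ has the left adjoint $U=-\otimes_RW$. If $e\in R$ is a projection of $W$ onto a summand $\ZZ$, then $W\cong Re$ as a left $R$-module, and so $UM\cong Me$. It follows that $U$ is exact and that the evaluation map $U\widehat G\to G$ is an isomorphism. We use it to identify these two groups.

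We claim that $\widehat G\in\F$ for every abelian group $G$. Applying $U$ to an exact sequence $0\to K\to E\to\widehat G\to0$ gives
\begin{equation}\label{groups}
0\to\ZZ\to UE\to G\to0 .
\end{equation}
Let $J$ be the set of subgroups of $G$ of cardinality $<\kappa$. For $X\in J$, some $\varphi\in\widehat G$ maps a summand of $W$ isomorphically onto $X$. If $y\in E$ is a preimage of $\varphi$, then $w\mapsto y\otimes w$ lifts $\varphi$ to a map $W\to UE$. So (\ref{groups}) splits over $X$, and there is a retraction $\rho_X$ of the preimage of $X$ in $UE$ onto $\ZZ$.

The sets $\{X\in J:X\supseteq X_0\}$, for $X_0\in J$, generate a $\kappa$-complete proper filter. Extend it to a countably complete ultrafilter. For each $z\in UE$, the integer $\rho_X(z)$ is defined and equal to a constant $\rho(z)$ for almost all $X$. Then $\rho:UE\to\ZZ$ is a retraction, and its adjoint $E\to K$ is the identity on $K$. This proves the claim.

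In particular $K^I\cong\widehat{\ZZ^I}$ belongs to $\F\cap\C$ for every set $I$. Completeness follows by Bongartz's universal extension argument. Given $M$, put $I=\Ext^1_R(M,K)$, and take the extension $0\to K^I\to A\to M\to0$ whose $i$th component is $i$. The connecting map $\Hom_R(K^I,K)\to\Ext^1_R(M,K)$ is onto and $\Ext^1_R(K^I,K)=0$. Hence $A\in\F$.

The module $K$ is not cotorsion. Indeed, the flat module $N=\varinjlim(R\xrightarrow{2}R\xrightarrow{2}\cdots)$ satisfies $\Ext^1_R(N,K)\cong\Ext^1_\ZZ(\ZZ[1/2],K)$, as the telescope presentations show. This group is non-zero because $\ZZ$ is a direct summand of the abelian group $K$.

Finally, suppose the pair is cogenerated by a set. Let $\chi\ge|R|\ge|W|$ be as in Theorem \ref{hill}, and put $\lambda=(2^\chi)^+$. Let $G$ be the group of functions $\lambda\to\ZZ$ with countable support. Let $G_\alpha$ consist of those whose support is contained in some $\beta<\alpha$. Then $(G_\alpha)$ is a $\lambda$-filtration of $G$.

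Since $|\widehat G|\le\lambda^\chi=\lambda$, the module $\widehat G\in\F$ has a $\lambda$-filtration $(M_\alpha)$, and $(UM_\alpha)$ is a second $\lambda$-filtration of $G$. By Corollary \ref{club}, there is $\delta$ of cofinality $\omega$ with $UM_\delta=G_\delta$ and $\widehat G/M_\delta\in\F$. Every homomorphism $M_\delta\to K$ then extends to $\widehat G$. By adjunction, every homomorphism $G_\delta\to\ZZ$ extends to $G$.

Let $\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$. The formula $g\mapsto\sum_ng(\alpha_n)$ defines a homomorphism $G_\delta\to\ZZ$, since each of these sums has only finitely many non-zero terms. An extension to $G$ would restrict to a homomorphism $\ZZ^\omega\to\ZZ$ taking the value $1$ on every unit vector. By Specker's theorem there is no such homomorphism. This contradiction finishes the proof. \qed

\end{document}
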